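\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rrule}{Reduction Rule}[section]
\newcommand{\WMatch}{\textsc{Maximum-Weight Matching}}
\newcommand{\Ot}{\widetilde{O}}

\title{Data Reduction for Maximum-Weight Matching:\\ From Feedback Edge Sets to Feedback Vertex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koana, Korenwein, Nichterlein, Niedermeier, and Zschoche showed that an instance of \WMatch{} with feedback edge number~$f$ can be reduced in linear time to $13f$ vertices and $17f$ edges.
We give a polynomial kernel for the feedback \emph{vertex} number~$k$, which is at most~$f$ and can be arbitrarily smaller.
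The kernel has $O(\min\{f,k^6\})$ vertices and edges, and a Las Vegas algorithm computes it in near-linear expected time, whatever the value of~$k$.
In fact, we find a maximum-weight matching of a general graph with $n$ vertices, $m$ edges, and integer weights at most~$W$ in expected time $(n+m+k^6)\log^{O(1)}(nW)$.
We also improve the deterministic linear-time kernel to $5f$ vertices and $6f$ edges.
\end{abstract}

\section{Introduction}

A kernelization for a polynomial-time solvable problem is useful only if it is faster than solving the problem.
For matching, one therefore asks which parameters allow small kernels in linear or near-linear time.
Koana et al.~\cite{KKNNZ} showed that the feedback edge number is such a parameter, even in the presence of edge weights.
However, adding a single vertex to a path can make the feedback edge number as large as $n-2$.
In this work we replace it by the feedback vertex number, which is one in this example.
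The problem is the following.

\begin{center}
\begin{minipage}{0.95\textwidth}
\WMatch\\[3pt]
\begin{tabularx}{\textwidth}{@{}lX@{}}
\textbf{Input:} & A graph $G=(V,E)$, weights $\omega\colon E\to\{0,\dots,W\}$, and an integer~$s$.\\
\textbf{Question:} & Does $G$ have a matching of total weight at least~$s$?
\end{tabularx}
\end{minipage}
\end{center}

We write $n=|V|$ and $m=|E|$, and $\Ot$ hides factors polynomial in $\log(nW)$.
The feedback edge number is denoted by~$f$ and the feedback vertex number by~$k$.

\paragraph{Related work.}
Duan, Pettie, and Su~\cite{DPS} solve \WMatch{} in $O(m\sqrt n\log(nW))$ time.
For unweighted graphs, a randomized $(n+m)^{1+o(1)}$-time algorithm was announced recently~\cite{OAI}.
We are not aware of such a bound for weighted non-bipartite graphs.

Mertzios, Nichterlein, and Niedermeier~\cite{MNN} gave two kernels for unweighted general graphs: one of size $O(f)$ in linear time, and one of size $2^{O(k)}$ in $O(kn)$ time.
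For the parameter~$k$, they asked for a kernel in linear time and for a polynomial kernel in $O(kn)$ time.
Koana et al.~\cite{KKNNZ} extended the first kernel to weighted graphs, with $13f$ vertices and $17f$ edges.

In the known algorithms for the parameter~$k$, a power of~$k$ multiplies the size of the graph.
Inserting the vertices of a feedback vertex set one by one, as in the tree-depth algorithm of Iwata, Ogasawara, and Ohsaka~\cite{IOO}, solves the weighted problem in $\Ot(k(n+m))$ time.
Bentert, Heeger, and Koana~\cite{BHK} solve the unweighted problem in randomized $\Ot(k^{1.38}n)$ time.

\paragraph{Our contributions.}
Our main result is a kernel for \WMatch{} with $O(\min\{f,k^6\})$ vertices and edges that is computable in expected time $O(n+m)+\Ot(f)$ (Theorem~\ref{thm:kernel}).
It follows from an algorithm that finds a maximum-weight matching in expected time $\Ot(n+m+k^6)$ (Theorem~\ref{thm:solve}).
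Thus weighted matching takes near-linear time for all $k\le m^{1/6}$, whereas the bound $\Ot(k(n+m))$ is near-linear only for polylogarithmic~$k$.
Randomness affects only the running time; the output is always correct.
As a first step, we improve the constants of Koana et al.\ by a new rule for paths (Theorem~\ref{thm:fes}).
Table~\ref{tab} compares the bounds.

\begin{table}[t]
\caption{Kernels for matching in general graphs.}\label{tab}
\centering
\begin{tabular}{llll}\toprule
weights & kernel size & running time & reference\\\midrule
yes & $13f$ vertices, $17f$ edges & $O(n+m)$ & \cite{KKNNZ}\\
no & $2^{O(k)}$ & $O(kn)$ & \cite{MNN}\\\midrule
yes & $5f$ vertices, $6f$ edges & $O(n+m)$ & Theorem~\ref{thm:fes}\\
yes & $O(\min\{f,k^6\})$ & $O(n+m)+\Ot(f)$ expected & Theorem~\ref{thm:kernel}\\\bottomrule
\end{tabular}
\end{table}

Several of our tools adapt known ideas.
We move a feasible dual solution towards the optimum of a relaxation, as in the in-out method of Ben-Ameur and Neto~\cite{BN}.
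We sample constraints so that few others can be violated, as in Clarkson's algorithm~\cite{Cla}.
We watch the constraints through certificates, as in kinetic data structures~\cite{BGH}, and we decompose trees into clusters with two boundary edges, in the manner of top trees~\cite{AHLT}.

\paragraph{Notation.}
Input graphs are simple and undirected, and a weight fits into a machine word.
A \emph{feedback edge (vertex) set} is a set of edges (vertices) whose deletion leaves a forest; $f$ and~$k$ are the minimum sizes of such sets.
For an edge set~$M$, its total weight is~$\omega(M)$.
For a graph~$J$, the maximum weight of a matching in~$J$ is~$\omega(J)$.
To \emph{switch} a matching along a path means to take the symmetric difference~($\triangle$) with the edges of the path.

\paragraph{Kernelization.}
A \emph{kernelization} maps an instance to an instance with the same answer, the \emph{kernel}, whose size is bounded in terms of the parameter.
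As in~\cite{KKNNZ}, we measure size by the numbers of vertices and edges.
A data reduction rule is \emph{correct} if it preserves the answer.

\paragraph{Structure of this work.}
Section~\ref{sec:fes} treats the feedback edge number and Section~\ref{sec:fvs} the feedback vertex number.
Section~\ref{sec:concl} states what remains open.

\section{Feedback Edge Number}\label{sec:fes}

We use two rules of Koana et al.~\cite[Section~3]{KKNNZ}.
They prove that both are correct, that the first can be applied exhaustively in linear time, and that paths and cycles can be solved in linear time.

\begin{rrule}[\cite{KKNNZ}]\label{rr:leaf}
If $v$ has the single neighbor~$u$, then delete~$v$, replace the weight of each other edge~$e$ at~$u$ by $\max\{0,\omega(e)-\omega(uv)\}$, and subtract $\omega(uv)$ from~$s$.
\end{rrule}

\begin{rrule}[\cite{KKNNZ}]\label{rr:cycle}
If $u$ is the only vertex of degree more than two on a cycle~$C$, then replace $C$ by a pendant edge of weight $\omega(C)-\omega(C-u)$ at~$u$, and subtract $\omega(C-u)$ from~$s$.
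\end{rrule}

Their rule for long paths inserts a triangle, which can increase both $f$ and~$k$.
The following rule increases neither.

\begin{rrule}\label{rr:path}
Let $P$ be a path with ends $u\ne v$ and at least one inner vertex, all inner vertices having degree two.
Put
\[c_0=\omega(P-u-v),\quad a=\omega(P-v)-c_0,\quad b=\omega(P-u)-c_0,\quad c=\omega(P)-c_0.\]
Delete the inner vertices of~$P$ and subtract $c_0$ from~$s$.
\begin{itemize}
\item If $c\ge a+b$, then add an edge~$uv$ of weight~$c$ and pendant edges of weight~$a$ at~$u$ and $b$ at~$v$. Of parallel edges keep a heaviest one.
\item Otherwise, add a vertex~$z$ with $\omega(uz)=a$ and $\omega(vz)=b$, and pendant edges of weight $c-b$ at~$u$ and $c-a$ at~$v$.
\end{itemize}
\end{rrule}

\begin{lemma}
Reduction Rule~\ref{rr:path} is correct.
\end{lemma}
\begin{proof}
Let $P'$ be the inserted graph.
The rest of a matching affects $P$ and~$P'$ only through the subset of $\{u,v\}$ that it covers.
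So it suffices to check that $P'-u-v$, $P'-v$, $P'-u$, and~$P'$ have maximum weights $0$, $a$, $b$, and~$c$.
This is clear in the first case.
In the second case we have $0\le c-b<a$ and $0\le c-a<b$, and the maximal matchings of~$P'$ have weights $c$, $c$, and $2c-a-b<c$.
\end{proof}

\begin{theorem}\label{thm:fes}
In linear time, an instance of \WMatch{} can be reduced to a kernel with at most $5f$ vertices and $6f$ edges.
The feedback vertex number does not increase, the weights are at most~$2W$, and a maximum-weight matching of the kernel yields one of the input in linear time.
\end{theorem}
\begin{proof}
Apply Reduction Rule~\ref{rr:leaf} exhaustively, then solve and delete all components that are single vertices or cycles.
Suppose that something remains.
It is a subdivision of a multigraph with $n'$ vertices, $m'$ edges, and minimum degree at least three.
From $3n'\le 2m'$ and $m'\le n'+f-1$ we get $n'\le 2f-2$ and $m'\le 3f-3$.

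Apply Reduction Rule~\ref{rr:cycle} or~\ref{rr:path} once to each subdivided edge of this multigraph, removing parallel edges at the end by bucket sort.
Then apply Reduction Rule~\ref{rr:leaf} exhaustively again, which removes all new pendant edges.
All this takes linear time.
Each edge of the multigraph is now subdivided at most once, so at most $n'+m'\le5f$ vertices and $2m'\le6f$ edges remain.
The result is a minor of the input, so the feedback vertex number has not increased.
Deleting a vertex lowers the maximum weight of a matching by at most~$W$, so the new weights are at most~$2W$.
A matching is lifted by undoing the rules in reverse order.
\end{proof}

\section{Feedback Vertex Number}\label{sec:fvs}

A feedback vertex set~$X$ of at most four times the minimum size can be found in linear time~\cite{BGNR}.
Until Theorem~\ref{thm:kernel} we fix such a set and write $k=|X|$ and $F=G-X$.
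We may assume $k\ge1$ and that some weight is positive.

The idea is to replace the alternating paths that join two vertices of~$X$ through~$F$ by a single extra edge.
There are two obstacles.
First, paths can overlap, so the extra edges overestimate the optimum.
Second, the direct computation of the best path for all pairs takes $k$ passes over the graph.
We therefore work with upper bounds on the paths and improve them in $O(\log(nW))$ rounds.

Section~\ref{ssec:dual} defines these bounds.
Sections~\ref{ssec:links} and~\ref{ssec:reduced} show how to shrink the parts of~$F$ in which they are valid.
Section~\ref{ssec:sample} finds lower values for the bounds that are valid in all but $\Ot(k^3)$ parts, and Section~\ref{ssec:monitor} shows how to detect an exceptional part before its bound fails.
Sections~\ref{ssec:round} and~\ref{ssec:final} assemble the algorithm.

\subsection{Extra edges and dual solutions}\label{ssec:dual}

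We make three preparations.

First, we ensure that $F$ has maximum degree three, by reversing the degree-two rule of Karp and Sipser~\cite{KS}.
Replace a vertex~$v$ of larger degree in~$F$ by a path $v_1v'v_2$ with two edges of weight~$W$.
Give two forest edges of~$v$ to~$v_1$ and all its other edges to~$v_2$.
This increases the optimum by exactly~$W$.
Indeed, every old matching extends by a new edge.
Conversely, some new optimum covers~$v'$, since $v_1v'$ can replace the edge at~$v_1$, and such a matching has at most one old edge at $v_1$ and~$v_2$ together.
We need $O(n)$ replacements, and we can undo them in linear time.

Second, we multiply all weights, and~$W$, by $\Lambda:=2^{16}k^2$.

Third, we add a \emph{sink}~$\bot$, joined to every vertex by an edge of weight zero.
A matching may cover the sink any number of times, so every matching extends to a \emph{complete} one, which covers all other vertices.
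The sink is not a vertex of~$F$, but it is implicitly kept in all induced subgraphs.
Let $X^+=X\cup\{\bot\}$.
A \emph{pair} is a two-element subset of~$X^+$.
For a function~$p$ on the pairs and a graph~$J$ containing~$X^+$, the graph $J+p$ has an \emph{extra edge}~$e$ of weight~$p(e)$ for each pair~$e$.
From now on, parallel edges and negative weights are allowed.
The function $p\mapsto\omega(J+p)$ is monotone and convex.
A matching has at most~$k$ extra edges, so adding a constant $c\ge0$ to~$p$ increases $\omega(J+p)$ by at most~$kc$.

A \emph{dual solution} of~$J$ consists of numbers~$y_v$ with $y_\bot=0$, a laminar family of odd sets $B\not\ni\bot$ with $|B|\ge3$, called \emph{blossoms}, and numbers $z_B\ge0$, such that
\[yz(uv):=y_u+y_v+\sum_{B\ni u,v}z_B\ \ge\ \omega(uv)\quad\text{for every edge }uv.\]
The edges at the sink force $y\ge0$.
An edge is \emph{tight} if equality holds.
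Summing over a matching gives, for every vertex set~$S$,
\begin{equation}\label{eq:weak}
\omega(J[S])\le\sum_{v\in S}y_v+\sum_Bz_B\lfloor|B\cap S|/2\rfloor.
\end{equation}
The right-hand side for $S=V(J)$ is the \emph{value} of the dual solution.
The restriction of~$yz$ to the pairs is its \emph{trace}.
Traces satisfy a form of the four-point condition for tree metrics~\cite{Bun}.

\begin{observation}\label{obs:four}
A trace~$D$ satisfies $D(a\bot)+D(b\bot)\le D(ab)$ for distinct $a,b\in X$.
For distinct $a,b,c,d\in X^+$ it satisfies
\begin{equation}\label{eq:four}
D(ab)+D(cd)\ge\min\{D(ac)+D(bd),\ D(ad)+D(bc)\}.
\end{equation}
\end{observation}
\begin{proof}
The first claim follows from $z\ge0$.
The three sums in~\eqref{eq:four} differ only by the blossoms that contain exactly two of the four points.
By laminarity these all contribute to the same sum, so the smallest value occurs at least twice.
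\end{proof}

The next lemma is the standard incremental use of Edmonds' algorithm~\cite{Edm}; compare~\cite{IOO}.
The \emph{children} of a blossom are the maximal blossoms properly contained in it and its remaining single vertices.

\begin{lemma}\label{lem:edmonds}
Let $J$ be a graph with a sink, $m'$ edges, and integer weights of absolute value $(nW)^{O(1)}$, such that deleting~$X^+$ leaves a forest.
In deterministic $\Ot(km')$ time one can compute a complete maximum-weight matching~$M$ and a half-integral dual solution of value~$\omega(J)$ with the following properties.
The edges of~$M$ are tight, exactly one edge of~$M$ leaves each blossom, and the children of each blossom are joined in an odd cycle by tight edges.
\end{lemma}
\begin{proof}
For each vertex~$v$, subtract the largest weight of an edge~$v\bot$ from all edges at~$v$, and add it to~$y_v$ at the end.
This gives an ordinary instance without a sink.
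Root the forest and put $y_v=\max\{0,\max_c(\omega(vc)-y_c)\}$, where $c$ ranges over the children of~$v$.
By Reduction Rule~\ref{rr:leaf}, this is an optimal dual solution of the forest.

Insert the vertices $x\in X$ one by one, each with a large integer~$y_x$, and run one search of Edmonds' algorithm from the single root~$x$.
The search ends with an augmentation or when an outer vertex reaches $y=0$; in the latter case we switch the matching along the alternating path to that vertex.
A search takes $\Ot(m')$ time~\cite{GMG,Gab} and maintains the stated blossom structure.
If $z$ is integral and $y$ is half-integral, then the $y$-values in the search tree are congruent modulo one, because its vertices are connected by tight edges.
Hence each dual adjustment is a multiple of~$1/2$, and both properties persist.
\end{proof}

To \emph{solve} a graph means to apply this lemma.
If solving $J+p$ gives the trace~$D$, then the dual solution is also feasible for $J+D$, and so
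\begin{equation}\label{eq:trace}
D\ge p\qquad\text{and}\qquad\omega(J+D)=\omega(J+p).
\end{equation}

\begin{definition}
An \emph{estimate} $(Z,D)$ consists of a set $Z\subseteq V(F)$ with $|Z|\le2k$ and a half-integral trace~$D$ such that
\[\omega\bigl(G[(V(F)\setminus Z)\cup e]\bigr)\le\omega(F-Z)+D(e)\quad\text{for every pair }e.\]
Its \emph{error} is $\omega(G+D)-\omega(G)$.
\end{definition}

Taking $Z=\emptyset$, no blossoms, and $y_v=W$ for all $v\ne\bot$ gives an estimate of error at most~$kW$.

\subsection{Links and clusters}\label{ssec:links}

Fix an estimate $(Z,D)$ and compute a maximum-weight matching~$N$ of $F-Z$.
Match each uncovered vertex of $F-Z$ to a new leaf of~$F$ by an edge of weight zero.
These leaves do not affect the maximum weight of any subgraph, and we discard them when we pass to the next estimate.
Now $N$ is a perfect matching of $F-Z$.
We call its edges \emph{atoms}.
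After contraction, each atom has degree at most four in the forest.

In the contracted forest, consider the smallest subforest that connects any two vertices of~$Z$ lying in the same tree.
At most $|Z|$ atoms have degree at least three in it.
Remove these atoms from~$N$ and add their vertices to~$Z$.
From now on $|Z|\le6k$, and each component of $F-Z$ has at most two edges to~$Z$.

Color $F$ properly with the colors \emph{left} and \emph{right}.
Direct the atoms from left to right and all other edges of~$F$ from right to left.

\begin{definition}
An \emph{$(a,b)$-link} consists of a directed path in $F-Z$ that begins and ends with an atom, called its \emph{interior}, an edge from~$a$ to its first vertex, and an edge from its last vertex to~$b$.
The \emph{ends} $a$ and~$b$ lie outside the interior and are distinct unless both are~$\bot$.
The \emph{gain} of the link is the weight of its edges outside~$N$ minus the weight of its atoms.
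A link lies \emph{in} a subgraph if its interior does.
\end{definition}

Switching the original matching~$N$ along a link proves the following.

\begin{observation}\label{obs:gain}
A $(\bot,\bot)$-link has gain at most zero.
A link whose ends form a pair~$e$ has gain at most~$D(e)$.
\end{observation}

We decompose $F-Z$ into a hierarchy of \emph{clusters}, which are connected unions of atoms.
The edges of~$F$ with exactly one end in a cluster are its \emph{boundary edges}; there will be at most two.
If there are two, then the path of atoms between them is the \emph{spine}.
Such a cluster is \emph{forked} if one of its atoms reaches both boundary edges, or is reached from both, by directed paths.
In that case the spine consists of two directed paths that both start or both end at one atom, the \emph{fork}.

The root clusters are the components of $F-Z$.
Each cluster has a \emph{center} atom, and its children are the components left after deleting the center.
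The center is
\begin{itemize}
\item the fork, if the cluster is forked;
\item the atom of the spine closest to a centroid, if it is unforked and has two boundary edges;
\item a centroid otherwise.
\end{itemize}
Here a centroid is an atom whose deletion leaves components with at most half of the atoms.
In all cases there are at most four children, each with at most two boundary edges.
In the first case no child is forked.
In the second case each child has at most half of the atoms or only one boundary edge.
So the size halves every three levels, and the hierarchy has $h=O(\log n)$ levels.

For a cluster~$C$ and distinct $a,b\in X^+$, consider the $(a,b)$-links in~$C$ that contain the center.
The parts before and after the center lie in different subtrees and can be chosen independently.
Hence the best gain has the form $\alpha_C(a)+\beta_C(b)$, where $-\infty$ indicates a missing part.
Put
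\[\gamma_C(ab)=\max\{\alpha_C(a)+\beta_C(b),\ \alpha_C(b)+\beta_C(a)\}.\]
One traversal of~$C$ and its incident edges lists all finite values of $\alpha_C$ and~$\beta_C$.
Clusters on the same level are disjoint, so the hierarchy and all lists take $O((n+m)h)$ time and space.
We will evaluate $\gamma_C$ on all pairs only for a small sample of the clusters.

\subsection{The reduced graph}\label{ssec:reduced}

The algorithm maintains a set of \emph{open} clusters that is closed under taking ancestors.
Let $T$ consist of~$Z$ and the vertices of the centers of all open clusters.
The components of $F-T$ are the maximal clusters that are not open.
We call them \emph{pieces}, and $N_T$ denotes the set of their atoms.
Every link in a piece contains the center of the smallest cluster containing its interior, and this cluster is not open.

\begin{rrule}\label{rr:piece}
Let $P$ be a piece.
For each boundary edge of~$P$, with outer end $v\in T$, and each $u\in X^+\cup T$, consider the links in~$P$ with ends $u$ and~$v$.
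If there is one, then \emph{store} one of maximum gain and add an edge~$uv$ with this gain as its weight.
(A link using both boundary edges is stored once.)
Then delete~$P$ and subtract the weight of its atoms from~$s$.
\end{rrule}

Let $H$ arise from~$G$ by applying the rule to all pieces, and put
\[R(p)=\omega(N_T)+\omega(H+p).\]
The graph~$H$ has $O(k(k+|T|))$ edges, and deleting~$X^+$ from it leaves a forest.
The rule forgets the links with both ends in~$X^+$, and it ignores overlaps between stored links.
It is correct for $G+p$ under two corresponding conditions.

\begin{definition}\label{def:safe}
A function~$p$ is \emph{dominating} if $p\ge\gamma_C$ for every cluster~$C$ that is not open.

Suppose that a stored $(v,b)$-link and a stored $(a,v')$-link of a piece share an atom, where $v,v'\in T$ and $ab$ is a pair.
Exchanging their parts after this atom gives a $(v,v')$-link and an $(a,b)$-link with the same total gain.
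The piece is \emph{$p$-safe} if it is not forked and every $(a,b)$-link that arises in this way has gain at most~$p(ab)$.
\end{definition}

Two such stored links share an atom exactly if the spine is directed from~$v$ to~$v'$ and the second link joins it no later than the first leaves it.
We record these positions with the stored links.
Then safety can be tested in $O(k^2)$ time.

\begin{lemma}\label{lem:reduced}
\begin{enumerate}
\item[(a)] If $p$ is dominating and $S\subseteq X^+\cup T$, then
\[\omega\bigl((G+p)[S\cup V(F-T)]\bigr)\le\omega(N_T)+\omega\bigl((H+p)[S]\bigr).\]
In particular, $\omega(G+p)\le R(p)$.
\item[(b)] If all pieces are $p$-safe, then every matching~$M$ of $H+p$ yields in linear time a matching of $G+p$ of weight at least $\omega(N_T)+\omega(M)$ that covers the same vertices of $X\cup T$.
In particular, $R(p)\le\omega(G+p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
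(a) Take a complete optimal matching~$M$ of the graph on the left.
The edges of $M\triangle N_T$ that touch a piece split into links with disjoint interiors.
The weight of~$M$ is the sum of~$\omega(N_T)$, the gains of these links, and the weights of the edges of~$M$ that touch no piece.
Drop the $(\bot,\bot)$-links.
Replace every other link with both ends in~$X^+$ by an extra edge, and every link with an end in~$T$ by the edge added by the rule.
No weight is lost, and we obtain a matching of $(H+p)[S]$.

(b) Start from~$N_T$ and the edges of~$M$ not added by the rule, and treat the pieces separately.
A piece contributes at most two edges to~$M$.
If their stored links have disjoint interiors, then switch along them.
Otherwise there are two links that share an atom.
They use different boundary edges, and each has one end in~$X^+$.
As the piece is not forked, they are a $(v,b)$-link and an $(a,v')$-link with $v,v'\in T$.
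Exchange their parts as in Definition~\ref{def:safe} and switch along the resulting $(v,v')$-link.
If $a=b=\bot$, then the other link has gain at most zero.
Otherwise $ab$ is a pair, and we add the extra edge~$ab$, whose weight is at least the gain of the other link.
\end{proof}

Opening clusters makes $T$ grow.
The next lemma lets us return to a set of size~$2k$.

\begin{lemma}\label{lem:close}
Let $p$ be integral and dominating, and let all pieces be $p$-safe.
Solve $H+p$, with trace~$D'$.
Then one can find in linear time a set~$Z'$ such that $(Z',D')$ is an estimate.
\end{lemma}
\begin{proof}
Let $M$ and $(y,z)$ be the output of Lemma~\ref{lem:edmonds}.
The blossoms and the single vertices of $X\cup T$ form a rooted forest under inclusion.
Mark each of its nodes that contains a vertex of~$X$.
A minimal blossom contains a cycle, so all blossoms are marked, and the unmarked nodes are the vertices of~$T$.
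We construct $Z'\subseteq T$ and a matching~$N'$ that covers exactly $S:=T\setminus Z'$, apart from the sink.

Consider a blossom~$B$ with $c_B$ marked children.
Deleting them from the odd cycle of~$B$ leaves at most~$c_B$ paths of vertices of~$T$.
Match consecutive vertices along each path and put a leftover vertex into~$Z'$.
If $c_B=1$, then the only path has an even number of vertices and nothing is left over.
Next consider an unmarked root~$v$.
If $M$ matches~$v$ to the sink or to another unmarked root, then put that edge into~$N'$.
Otherwise put~$v$ into~$Z'$; this happens at most once for each marked root.

The marked nodes form a forest with $k$ leaves.
If it has $r$ roots, then $\sum_B(c_B-1)=k-r$, and hence
\[|Z'|\le r+\sum_{B\colon c_B\ge2}c_B\le r+2(k-r)\le2k.\]

All edges of~$N'$ are tight, and none of them leaves a blossom.
So $|B\cap S|$ is even for every~$B$, and $\omega(N')=\sum_{v\in S}y_v+\sum_Bz_B|B\cap S|/2$.
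For a pair~$e$, inequality~\eqref{eq:weak} therefore gives $\omega((H+p)[S\cup e])\le\omega(N')+D'(e)$.
By Lemma~\ref{lem:reduced}(a), and by Lemma~\ref{lem:reduced}(b) applied to~$N'$,
\[\omega\bigl(G[(V(F)\setminus Z')\cup e]\bigr)\le\omega(N_T)+\omega(N')+D'(e)\le\omega(F-Z')+D'(e).\qedhere\]
\end{proof}

\subsection{Sampling thresholds}\label{ssec:sample}

The kernel of Mertzios et al.~\cite{MNN} uses that $k$ free neighbors of a vertex of~$X$ cannot all be blocked by the other vertices of~$X$.
For links this fails, because one long link can meet many others.
The following weaker statement is enough for us.

\begin{lemma}\label{lem:many}
Let $e=ab$ be a pair, and suppose that there are $14k$ many $(a,b)$-links with disjoint interiors, each of gain at least~$\theta$.
Let $M$ be a matching of~$G$ that covers no vertex of $e\cap X$.
Then $G$ has a matching of weight at least $\omega(M)+2\theta-D(e)$ that uses only edges of~$M$, of~$N$, and of these links.
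It covers no vertex of $X\setminus e$ that $M$ does not cover.
\end{lemma}
\begin{proof}
Discard all edges at the sink; they have weight zero.
Give each link private copies of its ends in~$X$, called \emph{ports}.
Ports of type~$a$ are attached to left vertices and ports of type~$b$ to right vertices.
If $\bot\in e$, then only one type exists.
Switching $N$ along all links gives a matching~$N_1$ with $\omega(N_1)\ge\omega(N)+14k\theta$.

Each port is an end of a path component of $M\triangle N_1$.
A vertex of $X\cup Z$ is not covered by~$N_1$, so it can only be an end of such a path.
Thus the paths of all but at most $7k$ ports avoid $X\cup Z$.
Such a path cannot join two ports of the same type.
Indeed, it would begin and end with an edge of~$N_1$ and hence have odd length, but it would join two vertices on the same side of a bipartite graph.

Consequently, we can form $7k$ disjoint \emph{units}, each consisting of one or two of these paths and containing exactly one port of each type.
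For the $i$th unit, let $\Delta_i$ be the weight of its edges in~$N_1$ minus the weight of its edges in~$M$.
Switch $N_1$ along all units.
The resulting matching~$N_2$ has weight $\omega(N_1)-\sum_i\Delta_i$.
It covers $7k$ ports of each type and no vertex of $X\cup Z$.

Match the uncovered vertices of $F-Z$ to the sink.
Then $N_2\triangle N$ splits into links.
Ports of type~$a$ can only start links, and ports of type~$b$ can only end them.
If both types exist, then there are equally many $(a,\bot)$-links and $(\bot,b)$-links.
By Observations~\ref{obs:four} and~\ref{obs:gain}, we get $\omega(N_2)\le\omega(N)+7kD(e)$.
Hence $\sum_i\Delta_i\ge14k\theta-7kD(e)$, and some unit has $\Delta_i\ge2\theta-D(e)$.
Switch $M$ along this unit and identify its ports with the vertices of $e\cap X$.
\end{proof}

Let $\ell=56h+\lceil c\log(nW)\rceil$ for a sufficiently large constant~$c$.
Sample each cluster independently with probability~$1/k$, and compute all finite values of~$\gamma_C$ for the sampled clusters.
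For a pair~$e$, let $\theta(e)$ be the $\ell$th largest sampled value~$\gamma_C(e)$, or $-\infty$ if fewer than~$\ell$ of them are finite.
Note that $\theta\le D$.
The sample is \emph{good} if, for every pair~$e$,
\begin{itemize}
\item at most $2\ell k$ clusters have $\gamma_C(e)>\theta(e)$, and
\item if $\theta(e)$ is finite, then at least $28hk$ clusters have $\gamma_C(e)\ge\theta(e)$.
\end{itemize}
A cluster~$C$ is \emph{exceptional} if $\gamma_C(e)>\theta(e)$ for some pair~$e$.

\begin{lemma}\label{lem:sample}
The function~$\theta$ is computed in expected time $\Ot(n+m+k^2)$, and the sample is good with probability at least $1-(k+1)^2\exp(-\ell/6)$.
For a good sample the following holds.
\begin{enumerate}
\item[(a)] There are $\Ot(k^3)$ exceptional clusters.
\item[(b)] Every matching of $G+(2\theta-D)$ has weight at most~$\omega(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Evaluating $\gamma_C$ costs $O(k)$ times the length of the lists of~$C$, which gives the running time.
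For a pair~$e$, order the clusters with finite $\gamma_C(e)$ by decreasing value, breaking ties in a fixed way.
The two conditions hold unless at least~$\ell$ of the first $\lfloor\ell k/2\rfloor$ clusters are sampled, or there are more than $2\ell k$ clusters in this order and fewer than~$\ell$ of the first $2\ell k$ are sampled.
By the Chernoff bounds, each event has probability at most $\exp(-\ell/6)$.
A union bound gives the probability, and (a) is immediate.

For~(b), let $e$ be an extra edge of the matching; we may assume that $\theta(e)$ is finite.
Take the $28hk$ clusters with the largest values~$\gamma_C(e)$, and in each of them a link attaining this value.
At least $14k$ of these links have the same direction and come from the same level, so their interiors are disjoint.
By Lemma~\ref{lem:many}, we can remove~$e$ and modify the edges of the matching in~$G$ without losing weight.
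The other extra edges are unaffected, so we can remove them one by one.
\end{proof}

\subsection{Detecting violated bounds}\label{ssec:monitor}

We will move from~$D$ towards~$\theta$ in $O(k)$ small steps.
We do not know the exceptional clusters, and we cannot afford to inspect all clusters in each step.
We now show that a cluster that is not exceptional needs only polylogarithmically many inspections.

A \emph{block} consists of disjoint nonempty sets $A,B\subseteq X^+$ and a function $\varphi\colon A\cup B\to\mathbb Z$.
Its size is $|A|+|B|$.
Let $L$ and~$\tau$ be positive integers of order~$O(k)$.
Let $D_t$ and~$D_t^*$ be half-integral functions on the pairs that satisfy~\eqref{eq:four} and
\begin{equation}\label{eq:average}
(L+t+1)D_{t+1}\ge(L+t)D_t+D_t^*\qquad(0\le t<\tau).
\end{equation}
Assume that all numbers have absolute value $(nW)^{O(1)}$.
A block is \emph{violated} at time~$t$ if $D_t(ab)\le\varphi(a)+\varphi(b)$ for some $a\in A$ and $b\in B$.
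It is \emph{quiet} if $D_t^*(ab)\ge\varphi(a)+\varphi(b)$ for all~$t$, all $a\in A$, and all $b\in B$.

\begin{lemma}\label{lem:monitor}
There is a randomized data structure that receives $D_0,\dots,D_{\tau-1}$ one at a time and reports each block exactly at the first time at which it is violated.
Suppose that the blocks have total size~$\mu$, that all but~$r$ of them are quiet, and that the functions do not depend on the random choices of the data structure.
Then the expected total time is $\Ot(\mu+rk^2+k^5)$.
\end{lemma}
\begin{proof}
For a block and distinct $u,v\in A\cup B$, define the integer
\[d_t(u,v)=2(L+t)\bigl(D_t(uv)-\varphi(u)-\varphi(v)\bigr).\]
The function~$d_t$ satisfies~\eqref{eq:four}.
We omit~$t$ when it is clear.
The block is not violated exactly if all entries of the matrix $Q=(d(a,b))_{a\in A,b\in B}$ are positive.

\emph{Row minima.}
We adapt the familiar double sweep for farthest points in a tree.
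Suppose $|B|\ge2$ and fix $a_0\in A$.
Let $b'\in B$ minimize $d(a_0,b')$, and let $b''\in B\setminus\{b'\}$ minimize $d(b',b'')$.
For $a\in A\setminus\{a_0\}$ and $b\in B\setminus\{b',b''\}$, two applications of~\eqref{eq:four} give
\begin{align*}
d(a,b)+d(a_0,b')&\ge\min\{d(a,b')+d(a_0,b),\ d(a,a_0)+d(b',b'')\}\\
&\ge\min\{d(a,b'),\,d(a,b'')\}+d(a_0,b').
\end{align*}
So every row of~$Q$ has a minimum in column $b'$ or~$b''$.
We can therefore compute all row minima, and test for violation, in time linear in the size of the block.

\emph{Certificates.}
Consider a matrix with positive integer entries and with ordered rows and columns.
Its \emph{level} is the largest power~$\sigma$ of~$6/5$ not exceeding its smallest entry.
An entry is \emph{low} if it is less than $6\sigma/5$.
The \emph{pivot} is the position of the first low entry in the first row that has one.
The \emph{certificate} of the matrix consists of these conditions: the entry at the pivot is less than $6\sigma/5$, and all entries in its row and column are at least~$\sigma$.

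For a block that is not violated, we build the certificate of~$Q$, with level~$\sigma$ and pivot $(a_1,b_1)$.
Unless $|A|=1$ or $|B|=1$, we also build the certificate of
\[Q'(a,b)=d(a,a_1)+d(b,b_1)\qquad(a\in A\setminus\{a_1\},\ b\in B\setminus\{b_1\}),\]
with level~$\sigma'$ and pivot $(a_2,b_2)$.
By~\eqref{eq:four}, all entries of~$Q'$ are at least~$2\sigma$, so $\sigma'>5\sigma/3$.
The four orders, two of~$A$ and two of~$B$, are chosen once for each block, independently and uniformly at random.
Using the row minima of~$Q$ and the additive form of~$Q'$, we build both certificates in time near-linear in the size of the block.

Suppose that all these conditions hold at a later time.
For $a\ne a_1$ and $b\ne b_1$ we then have
\[Q'(a,b)=Q'(a,b_2)+Q'(a_2,b)-Q'(a_2,b_2)>4\sigma'/5>4\sigma/3,\]
and hence, by~\eqref{eq:four},
\[d(a,b)\ge\min\{d(a,b_1)+d(a_1,b),\ Q'(a,b)\}-d(a_1,b_1)>4\sigma/3-6\sigma/5>0.\]
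The other entries of~$Q$ are at least~$\sigma$.
So the block is not violated.

We test every block at time zero and, later, whenever one of its conditions fails.
We then either report and delete it or replace both certificates.

\emph{Finding failed conditions.}
Each condition compares a constant with an expression
\[D_t(e)-\frac{\sigma}{2(L+t)}\qquad\text{or}\qquad D_t(e)+D_t(e')-\frac{\sigma}{2(L+t)},\]
where $e,e'$ are pairs and $\sigma$ is one of $\lambda=O(\log(nW))$ possible levels.
There are $O(\lambda k^4)$ such expressions.
For each expression and each direction of comparison, keep the constants of all blocks in a balanced search tree.
At each time we find the failed conditions in $\Ot(k^4)$ time plus logarithmic time per failure.

\emph{Number of rebuilds.}
A block that is not quiet is rebuilt at most~$\tau$ times, at total cost~$\Ot(k^2)$.
Now consider a quiet block.
By~\eqref{eq:average},
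\[d_{t+1}(u,v)-d_t(u,v)\ge2\bigl(D_t^*(uv)-\varphi(u)-\varphi(v)\bigr).\]
So the entries of~$Q$ never decrease.
By~\eqref{eq:four} for~$D_t^*$, the same holds for~$Q'$, for any fixed $(a_1,b_1)$.
Thus a certificate can fail only because its pivot entry has become too large, and then the same level and pivot never occur together again for that matrix.

Consider a nondecreasing sequence of matrices that is independent of the orders, and the interval of times at which it has a given level.
Assign to each row the last time in this interval at which it has a low entry, or $-\infty$ if there is none.
A row can contain the pivot only if its time is strictly larger than the times of all earlier rows.
For the $i$th row of a random order this has probability at most~$1/i$.
So the expected number of pivot rows is $O(\log(k+1))$.
The same argument applies to the columns within a fixed row.
Hence the expected number of combinations of level and pivot is $O(\lambda\log^2(k+1))$.

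Apply this to~$Q$ and then, for each of its combinations, to~$Q'$ with its independent orders.
A quiet block is rebuilt $O(\lambda^2\log^4(k+1))$ times in expectation.
\end{proof}

\subsection{Improving an estimate}\label{ssec:round}

A \emph{round} receives an estimate $(Z,D)$ and an integer~$g$ with $2^{14}k^2\le g\le kW$, which is meant to bound the error.
It builds the clusters, samples~$\theta$, and puts
\[\delta=\Bigl\lceil\frac g{64k}\Bigr\rceil,\qquad L=128k,\qquad\tau=7L,\qquad D_0=D+2\delta,\qquad q=\max\{\theta,\lfloor D\rfloor-2g\}+2\delta.\]
These choices ensure that $q$ is integral and that
\begin{equation}\label{eq:param}
q\le D_0,\qquad L\delta\ge2g,\qquad2k\delta\le g/16,\qquad k\tau\le g/16.
\end{equation}
Initially no cluster is open.
For $t=0,\dots,\tau-1$, the round does the following.
\begin{enumerate}
\item Open every cluster~$C$ with $D_t(e)\le\gamma_C(e)+\delta$ for some pair~$e$, and all its ancestors.
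\item While some piece is not $q$-safe, open it. Let $H_t$ and~$R_t$ be the resulting $H$ and~$R$.
\item Solve $H_t+q$, and let $D_t^*$ be the trace.
\item Put $p_t=\bigl\lceil((L+t)D_t+D_t^*)/(L+t+1)\bigr\rceil$. Solve $H_t+p_t$, and let $D_{t+1}$ be the trace.
\end{enumerate}
Finally, it applies Lemma~\ref{lem:close} to the last solution and returns $(Z',D_\tau)$ and the number $U=R_{\tau-1}(p_{\tau-1})$.
Step~4 is needed because an average of traces need not satisfy~\eqref{eq:four}.

We call the round \emph{good} if the error of $(Z,D)$ is at most~$g$ and the sample is good.

\begin{lemma}\label{lem:round}
A round always returns an estimate, and $U\ge\omega(G+D_\tau)$.
In a good round,
\[U\le\omega(G)+11g/16\qquad\text{and}\qquad\max_tR_t(q)\ge\omega(G)-g/4.\]
\end{lemma}
\begin{proof}
By~\eqref{eq:trace} and induction, all of $D_t$, $D_t^*$, and~$p_t$ are at least~$q$.
So after Step~2 the pieces are safe for each of these functions.
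If $C$ is not open after Step~1, then $D_t>\gamma_C+\delta$.
Moreover, $D_t^*\ge q\ge\gamma_C-2g$, because $\gamma_C\le\lfloor D\rfloor$ by Observation~\ref{obs:gain}.
Since $L\delta\ge2g$, it follows that $p_t\ge\gamma_C$.
Hence $p_t$ and~$D_{t+1}$ are dominating, and Lemma~\ref{lem:close} applies at the end.

Put $U_0=\omega(G+D_0)$ and $U_{t+1}=R_t(p_t)$.
Lemma~\ref{lem:reduced}(a) and~\eqref{eq:trace} give
\[\omega(G+D_{t+1})\le R_t(D_{t+1})=U_{t+1},\]
which proves the first claim.
Lemma~\ref{lem:reduced}(b) gives $R_t(D_t)\le\omega(G+D_t)\le U_t$, and \eqref{eq:trace} gives $R_t(D_t^*)=R_t(q)$.
The function~$R_t$ is convex, and the rounding in Step~4 costs at most~$k$.
Therefore
\[(L+t+1)U_{t+1}\le(L+t)U_t+R_t(q)+k(L+t+1).\]
Summing over~$t$ and dividing by $L+\tau=8L$ yields
\begin{equation}\label{eq:progress}
U\le\tfrac18U_0+\tfrac78\max_tR_t(q)+g/16.
\end{equation}

Now let the round be good.
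Then $U_0\le\omega(G)+17g/16$.
Consider a matching of $G+(q-2\delta)$.
If it has an extra edge~$e$ of weight $\lfloor D(e)\rfloor-2g$, then its weight is at most $\omega(G+D)-2g<\omega(G)$.
Otherwise its weight is the average of its weights in $G+D$ and in $G+(2\theta-D)$.
By Lemma~\ref{lem:sample}(b), this is at most $\omega(G)+g/2$.
Thus
\[R_t(q)\le\omega(G+q)\le\omega(G)+9g/16\quad\text{for all }t,\]
and \eqref{eq:progress} gives $U\le\omega(G)+11g/16$.
Finally, $U\ge\omega(G)$ and~\eqref{eq:progress} give $\max_tR_t(q)\ge\omega(G)-25g/112\ge\omega(G)-g/4$.
\end{proof}

\begin{lemma}\label{lem:time}
A good round takes expected time $\Ot(n+m+k^6)$.
\end{lemma}
\begin{proof}
The entries of a trace lie between zero and the value of the dual solution.
By the previous proof, these values are at most $\omega(G)+2g$.
So all numbers have absolute value $(nW)^{O(1)}$.

For Step~1, number the points of~$X^+$ in binary.
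For each cluster~$C$, each bit position, and each $j\in\{0,1\}$, form a block as follows.
The set~$A$ consists of the points with bit~$j$ in this position and finite~$\alpha_C$, and $B$ of those with bit $1-j$ and finite~$\beta_C$.
Put $\varphi=\alpha_C+\delta$ on~$A$ and $\varphi=\beta_C$ on~$B$, and omit the block if $A$ or~$B$ is empty.
The blocks have total size $\Ot(n+m)$.
A cluster meets the condition of Step~1 exactly if one of its blocks is violated.

Conditions~\eqref{eq:four} and~\eqref{eq:average} hold by Observation~\ref{obs:four} and $D_{t+1}\ge p_t$.
If $C$ is not exceptional, then $D_t$ and~$D_t^*$ are at least $q\ge\gamma_C+2\delta$.
So the blocks of~$C$ are quiet and never violated.
The set of blocks reported at each time does not depend on the random orders in Lemma~\ref{lem:monitor}.
We process it in a fixed order, so the functions $D_t$ and~$D_t^*$ do not depend on the random orders either.
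By Lemmas~\ref{lem:sample}(a) and~\ref{lem:monitor}, Step~1 takes expected time $\Ot(n+m+k^5)$ in total.

We next count the open clusters.
An unforked piece that is not $q$-safe contains a link whose ends form a pair~$e$ and whose gain exceeds~$\theta(e)$.
Hence every unforked open cluster is exceptional or an ancestor of an exceptional cluster.
There are $\Ot(k^3)$ of these.
A forked open cluster is a child of an unforked open cluster or one of the $O(k)$ roots with a boundary edge.
So $|T|=\Ot(k^3)$, and only $\Ot(k^3)$ pieces with a boundary edge ever occur.

The stored links of a piece are computed once, by a traversal from each boundary edge, and are represented by their first and last edges.
This takes $\Ot(n+m)$ time in total.
The safety tests take $\Ot(k^5)$ time.
Each $H_t$ has $\Ot(k^4)$ edges, so each of the $2\tau=O(k)$ applications of Lemma~\ref{lem:edmonds} takes $\Ot(k^5)$ time.
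\end{proof}

\subsection{The kernel}\label{ssec:final}

It remains to turn an estimate of small error into a matching.

\begin{lemma}\label{lem:extract}
After a good round with $g\le\Lambda/2$, a maximum-weight matching of~$G$ can be found in $\Ot(n+m+k^4)$ time.
\end{lemma}
\begin{proof}
Take the matching from Step~3 for which $R_t(q)$ is largest.
By Lemmas~\ref{lem:round} and~\ref{lem:reduced}(b), it yields a matching~$M$ of $G+q$ of weight at least $\omega(G)-g/4$.
Let $M^+$ be the set of its extra edges.
The weight of~$M$ in $G+D_0$ is at most $\omega(G)+17g/16$, so
\[\sum_{e\in M^+}\bigl(D_0(e)-q(e)\bigr)\le21g/16.\]
All terms are nonnegative, and so each is less than~$2g$.
Hence $q(e)=\theta(e)+2\delta$ and $D_0(e)-q(e)=D(e)-\theta(e)$ for all $e\in M^+$.
It follows that the weight of~$M$ in $G+(2\theta-D)$ is at least
\[\omega(G)-g/4-2k\delta-21g/16>\omega(G)-\Lambda.\]

Let $G'\subseteq G$ consist of~$F$, the edges of $M\setminus M^+$ and, for each $e\in M^+$, the $28hk$ links used in the proof of Lemma~\ref{lem:sample}(b).
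Omit the sink.
That proof removes the extra edges of~$M$ within~$G'$, so $\omega(G')>\omega(G)-\Lambda$.
All weights are multiples of~$\Lambda$, and therefore $\omega(G')=\omega(G)$.

Each vertex of~$X$ lies in at most one pair of~$M^+$.
So one scan of the lists $\alpha_C$ and~$\beta_C$ yields all finite values $\gamma_C(e)$ with $e\in M^+$.
Of each link we need only the first and the last edge.
Thus $G'$ is built in $\Ot(n+m)$ time, and it has feedback edge number $O(hk^2)$.
Theorem~\ref{thm:fes} reduces it to size $\Ot(k^2)$, and the $O(nm\log n)$-time algorithm of~\cite{GMG} solves the result in $\Ot(k^4)$ time.
\end{proof}

\begin{theorem}\label{thm:solve}
A Las Vegas algorithm finds a maximum-weight matching in expected time $\Ot(n+m+k^6)$.
\end{theorem}
\begin{proof}
Start with the estimate from Section~\ref{ssec:dual} and $g=kW\ge\Lambda$.
Perform rounds, replacing $g$ by $\lceil3g/4\rceil$ after each.
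Stop after the first round with $g\le\Lambda/2$ and apply the procedure of Lemma~\ref{lem:extract}.
There are $O(\log(nW))$ rounds, and $g\ge\Lambda/4=2^{14}k^2$ in all of them.

Accept the resulting matching if its weight exceeds $U-\Lambda$, where $U$ comes from the last round.
By Lemma~\ref{lem:round}, we have $U\ge\omega(G)$ for all random choices.
Since all weights are multiples of~$\Lambda$, an accepted matching is optimal.

By Lemma~\ref{lem:sample}, all samples are good with probability at least~$3/4$.
In that case all rounds are good by Lemma~\ref{lem:round} and induction.
The matching is then optimal, and it is accepted because $U\le\omega(G)+11g/16<\omega(G)+\Lambda$.
By Lemma~\ref{lem:time} and Markov's inequality, a run thus succeeds within a fixed time bound $\Ot(n+m+k^6)$ with probability at least~$1/2$.
We restart whenever a run exceeds this bound or does not accept.
\end{proof}

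\begin{theorem}\label{thm:kernel}
\WMatch{} has a kernel with $O(\min\{f,k^6\})$ vertices and edges, where $f$ is the feedback edge number and $k$ is the feedback vertex number.
A Las Vegas algorithm computes it in expected time $O(n+m)+\Ot(f)\subseteq\Ot(n+m)$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:fes}, delete isolated vertices, and compute a feedback vertex set~$X$ of the result with $|X|\le4k$.
The graph now has at most $5f$ vertices and $6f$ edges.
If it has at most $|X|^6$ edges, then return the instance.
Otherwise $|X|^6<6f$, so Theorem~\ref{thm:solve} solves the instance in expected time $\Ot(f)$, and we return a trivial instance with the same answer.
\end{proof}

\section{Conclusion}\label{sec:concl}

Near-linear-time data reduction for weighted matching extends from the feedback edge number to the feedback vertex number.
Our results are theoretical; we have not implemented the algorithms.
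The ideal statement would be a deterministic linear-time kernel of size~$O(k)$.
We have neither proved nor refuted it, and Theorem~\ref{thm:kernel} falls short of it in both size and time.

\paragraph{Future research on the kernel size.}
The exponent six comes from solving $O(k)$ reduced graphs from scratch.
All other parts of a round take $\Ot(n+m+k^5)$ time, so reusing work between these graphs could lower it.
A kernel of linear size would require much more.
Since $k\le n$, a near-linear-time kernel with $O(k)$ edges and weights $(nW)^{O(1)}$ would, together with~\cite{DPS}, solve \WMatch{} on all graphs in $\Ot(m+n^{3/2})$ time.

\paragraph{Future research on the running time.}
It remains open whether a polynomial kernel can be computed in strictly linear time, in near-linear time independent of~$W$, or deterministically in near-linear time.
It would also be interesting to replace the forest $G-X$ by a graph of bounded treewidth.

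\end{document}
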